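\documentclass{llncs}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{tikz}

\newcommand{\NP}{{\sf NP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dia}{\hfill{$\diamond$}}
\newtheorem{observation}{Observation}
\newtheorem{open}{Open Problem}

\newcommand{\defproblem}[3]{
\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\ {\bf Input:} #2\\ {\bf Question:} #3
\end{minipage}}}

\title{On the Complexity of $3$-Colouring and Odd Cycle Colouring for Graphs of Bounded Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A $3$-colouring of a graph gives each vertex one of three colours so that adjacent vertices are coloured differently. Mertzios and Spirakis proved that, under the Exponential Time Hypothesis (ETH), {\sc $3$-Colouring} has no $2^{o(\sqrt n)}$-time algorithm for $n$-vertex graphs of diameter~$3$. The fastest known algorithm for this class, due to Groenland, Koerts and Spirkl, takes $2^{O(n^{2/3-\varepsilon})}$ time for every $\varepsilon<1/33$. We give a deterministic $2^{O(\sqrt n\log^2 n)}$-time algorithm, even for {\sc List $3$-Colouring}. Hence, under ETH, the optimal exponent of $n$ is~$1/2$. We extend the algorithm to homomorphisms from graphs of diameter at most $2k+1$ to the cycle $C_{2k+1}$. Under ETH, this completes the classification of the pairs $(k,d)$ for which that problem is solvable in subexponential time for diameter~$d$. Finally, we show that the optimal exponent of {\sc Matching Cut} for graphs of diameter~$3$ is also~$1/2$.
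\end{abstract}

\section{Introduction}\label{s-intro}

Let $G=(V,E)$ be a graph on $n$ vertices. A {\it $3$-colouring} of $G$ is a map $c:V\to\{0,1,2\}$ with $c(u)\neq c(v)$ for every $uv\in E$. A {\it list assignment} $L$ gives each vertex $v$ a set $L(v)$ of colours, and $c$ {\it respects} $L$ if $c(v)\in L(v)$ for every $v\in V$. We study the following problem, which is {\sc $3$-Colouring} if every list contains all three colours.

\medskip
\defproblem{{\sc List $3$-Colouring}}
{a graph $G$ and a list assignment $L$.}
{does $G$ have a $3$-colouring that respects $L$?}

\medskip
\noindent
The {\it diameter} of a connected graph is the smallest $d$ such that every two vertices are joined by a path with at most $d$ edges. The {\it Exponential Time Hypothesis} (ETH)~\cite{IP01} asserts that for some $\varepsilon>0$, {\sc $3$-Satisfiability} on $N$ variables has no $O(2^{\varepsilon N})$-time algorithm. Under ETH, {\sc $3$-Colouring} cannot be solved in $2^{o(n)}$ time for graphs of diameter at most~$4$ (see~\cite{DPR22,MS16}). For diameter~$3$, Mertzios and Spirakis proved \NP-completeness together with a weaker lower bound.

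\begin{theorem}[\cite{MS16}]\label{t-ms}
Under ETH, {\sc $3$-Colouring} cannot be solved in $2^{o(\sqrt n)}$ time for graphs of diameter at most~$3$.
\end{theorem}

\noindent
D\k{e}bski, Piecyk and Rz\k{a}\.zewski~\cite{DPR22} gave a $2^{O((n\log n)^{2/3})}$-time algorithm for graphs of diameter~$3$. Recently, Groenland, Koerts and Spirkl~\cite{GKS26} improved the running time to $2^{O(n^{2/3-\varepsilon})}$ for every $\varepsilon<1/33$. They left open what the {\it optimal exponent} is, that is, the infimum of all $\gamma$ for which $2^{O(n^\gamma)}$ time suffices. Under ETH, the above results place it between $1/2$ and $7/11\approx 0.636$.

A $3$-colouring is a homomorphism to the cycle $C_3$. Replacing $C_3$ by the cycle on $2k+1$ vertices yields the problems {\sc $C_{2k+1}$-Colouring} and {\sc List $C_{2k+1}$-Colouring}. For $k\geq 2$, Piecyk~\cite{Pi24} solved the list version in polynomial time for diameter at most $k+1$ and in $2^{O((n\log n)^{(k+1)/(k+2)})}$ time for diameter at most $k+2$. She also gave a subexponential-time algorithm for $k=2$ and diameter~$5$, and proved the following lower bound.

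\begin{theorem}[\cite{Pi24}]\label{t-pi}
Let $k\geq 2$. Under ETH, {\sc $C_{2k+1}$-Colouring} cannot be solved in $2^{o(n)}$ time for graphs of diameter at most $2k+2$.
\end{theorem}

\noindent
For $k\geq 3$, the existence of a subexponential-time algorithm was left open for every diameter from $k+3$ to $2k+1$; see~\cite[Table~1]{Pi24}.

Our starting point is a method for a third problem. {\sc Matching Cut} asks if a connected graph can be disconnected by deleting a matching. Le and Le~\cite{LL19} showed that it is \NP-complete for diameter~$3$. Building on their propagation rules, Lucke, Paulusma and Ries~\cite{LPR22} solved it in polynomial time for graphs of radius~$2$, that is, graphs with a dominating star. Their idea is to guess the colours of a few vertices so that the uncoloured part of the graph becomes dominated. Only binary choices then remain, and these are resolved by {\sc $2$-Satisfiability}. For {\sc $3$-Colouring}, the same principle goes back to Edwards~\cite{Ed86}, and it is the last step of the algorithms in~\cite{DPR22,GKS26,MS16}.

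\subsection*{Our Results}

Our main result matches Theorem~\ref{t-ms} up to a factor $\log^2 n$ in the exponent.

\begin{theorem}\label{t-main}
{\sc List $3$-Colouring} can be solved in $2^{O(\sqrt n\log^2 n)}$ time for graphs of diameter at most~$3$.
\end{theorem}

\noindent
Hence, under ETH, the optimal exponent for diameter~$3$ is $1/2$.

A graph of diameter~$3$ may have maximum degree $O(n^{1/3})$, so we cannot afford to guess the colours of a dominating set. Instead, we apply the above method {\it locally}: for a small precoloured set, {\sc $2$-Satisfiability} decides if the precolouring extends to the part of the graph that this set does dominate. Call a set {\it shattered} if all its precolourings pass this test. Our main structural result is that in a graph of diameter~$3$, every shattered set of vertices of degree less than $\Delta$ has size $O(\Delta\log n)$. We then use the number of shattered sets as the measure in a branching algorithm. This way of measuring progress is due to Alon et al.~\cite{AHHM21} and Gao et al.~\cite{GMRT23}, who used it in learning theory and in topological dynamics, respectively. The local test allows us to compute the measure.

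Section~\ref{s-pre} fixes the terminology, Section~\ref{s-aux} adapts three known tools, and Section~\ref{s-main} contains the proof of Theorem~\ref{t-main}. In Section~\ref{s-extension} we treat longer odd cycles.

\begin{theorem}\label{t-cycle}
For every $k\geq 2$, {\sc List $C_{2k+1}$-Colouring} can be solved in $2^{O(\sqrt n\log^{3/2} n)}$ time for graphs of diameter at most $2k+1$.
\end{theorem}

\noindent
Theorem~\ref{t-cycle} improves the running time from~\cite{Pi24} for diameter $k+2$ and covers all the open cases mentioned above. This yields a full dichotomy.

\begin{corollary}\label{c-dicho}
Let $k,d\geq 1$. Under ETH, {\sc $C_{2k+1}$-Colouring} can be solved in $2^{o(n)}$ time for graphs of diameter at most~$d$ if and only if $d\leq 2k+1$. The same holds for {\sc List $C_{2k+1}$-Colouring}.
\end{corollary}

\noindent
In Section~\ref{s-mc} we return to {\sc Matching Cut}, where a more direct argument gives the same exponent.

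\begin{theorem}\label{t-mc}
For graphs of diameter at most~$3$, {\sc Matching Cut} can be solved in $2^{O(\sqrt n\log n)}$ time but, under ETH, not in $2^{o(\sqrt n)}$ time.
\end{theorem}

\noindent
All our algorithms are deterministic. The remaining gaps are discussed in Section~\ref{s-con}.

\section{Preliminaries}\label{s-pre}

All graphs are finite and simple. Throughout, $G=(V,E)$ has $n\geq 2$ vertices, $k\geq 1$ is a fixed integer, and $\log$ has base~$2$. For $X\subseteq V$, we write $G[X]$ for the subgraph induced by $X$ and $N^k[X]$ for the set of vertices at distance at most $k$ from a vertex of $X$. We abbreviate $N^k[\{u\}]$ to $N^k[u]$, and we omit the superscript if $k=1$.

It is convenient to describe all odd cycles at once. The {\it colours} are the elements of $\Z_{2k+1}$. A {\it colouring} of $G$ is a map $c:V\to \Z_{2k+1}$ such that
\[c(u)-c(v)\in\{k,k+1\}\quad\mbox{for every } uv\in E.\]
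As $k+1=-k$ and $k$ generates $\Z_{2k+1}$, the colourings of $G$ are exactly the homomorphisms from $G$ to the cycle with consecutive vertices $0,k,2k,\ldots,2k\cdot k$. So {\sc List $C_{2k+1}$-Colouring} asks for a colouring that respects a given list assignment. For $k=1$, a colouring is a $3$-colouring.

For a colour $\alpha$ and $0\leq j\leq 2k$, let $[\alpha,\alpha+j]=\{\alpha,\alpha+1,\ldots,\alpha+j\}$. A set of colours is {\it narrow} if it is contained in $[\alpha,\alpha+k]$ for some $\alpha$, and {\it wide} otherwise. A {\it wide triple} is a wide set of size~$3$. For Theorem~\ref{t-main} only the case $k=1$ is needed. There, the narrow sets are those of size at most~$2$, and $\Z_3$ is the only wide triple.

\begin{observation}\label{o-basic}
The following statements hold.
\begin{itemize}
\item[(i)] Let $c$ be a colouring of a graph with a path of length $j\leq 2k$ from $u$ to $v$. Then $c(v)-c(u)\in[jk,jk+j]$. If $j$ is odd, then $c(u)\neq c(v)$.
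\item[(ii)] Every wide set contains a wide triple.
\end{itemize}
\end{observation}

\begin{proof}
For (i), note that each edge of the path adds $k$ or $k+1$ to the colour. If $j=2i+1$, then $i\leq k-1$, and $[jk,jk+j]=[k-i,k+i+1]$ does not contain~$0$.

For (ii), list the elements of a non-empty set in cyclic order, and call the differences between consecutive elements its {\it gaps}. The gaps are positive integers with sum $2k+1$, and the set is wide if and only if all gaps are at most~$k$. Hence, a wide set has at least three elements. If it has at least four, then the first two gaps or the next two gaps have sum at most~$k$. Deleting the element between these two gaps leaves a smaller wide set. \qed
\end{proof}

\noindent
A {\it precolouring} is any map $p:X\to\Z_{2k+1}$ with $X\subseteq V$. It is {\it feasible} if it extends to a colouring of $G[N^k[X]]$. For a wide triple $T$, a set $S\subseteq V$ is {\it $T$-shattered} if every map from $S$ to $T$ is feasible. Lists play no role in these definitions. As $X'\subseteq X$ implies $N^k[X']\subseteq N^k[X]$, we have the following.

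\begin{observation}\label{o-restrict}
Every restriction of a feasible precolouring is feasible. In particular, every restriction of a colouring of $G$ is feasible.
\end{observation}

\section{Auxiliary Results}\label{s-aux}

The arguments in this section are known, but we need them in a specific form and therefore give proofs. For $k=1$, the first lemma is due to Edwards~\cite{Ed86}. For larger~$k$ it follows from a standard encoding; see~\cite{Ca26,Pi24} for related tractable cases.

\begin{lemma}\label{l-2sat}
{\sc List $C_{2k+1}$-Colouring} is polynomial-time solvable if every list is narrow. Consequently, we can test in polynomial time if a precolouring is feasible.
\end{lemma}

\begin{proof}
For each $v\in V$, choose $s_v$ with $L(v)\subseteq[s_v,s_v+k]$, and write the unknown colour of $v$ as $s_v+x_v$ for an integer $x_v\in\{0,\ldots,k\}$. Consider an edge $uv$. Let $r\in\{-k,\ldots,k\}$ be congruent to $k-s_u+s_v$ modulo $2k+1$. The edge requires that $x_u-x_v$ is congruent to $r$ or $r+1$. Note that $-k\leq x_u-x_v\leq k$. So if $r<k$, then the requirement is that $x_u\geq x_v+r$ and $x_v\geq x_u-r-1$. If $r=k$, then it is that $\{x_u,x_v\}=\{0,k\}$.

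For $1\leq i\leq k$, we take a Boolean variable $\langle v,i\rangle$ that stands for $x_v\geq i$. We read $\langle v,i\rangle$ as true if $i\leq 0$ and as false if $i>k$. We add the clauses $\langle v,i+1\rangle\Rightarrow\langle v,i\rangle$ and express the constraints as follows:
\begin{itemize}
\item $x_v\neq i$ by $\langle v,i\rangle\Rightarrow\langle v,i+1\rangle$, which takes care of the lists;
\item $x_u\geq x_v+a$ by $\langle v,i\rangle\Rightarrow\langle u,i+a\rangle$ for $i=0,\ldots,k$;
\item $\{x_u,x_v\}=\{0,k\}$ by $x_u,x_v\notin\{1,\ldots,k-1\}$ and $\langle u,1\rangle\Leftrightarrow\neg\langle v,1\rangle$.
\end{itemize}
The result is an equivalent instance of {\sc $2$-Satisfiability}.

Now let $p$ be a precolouring with domain $X$. For each $v\in N^k[X]$, choose a nearest vertex $u\in X$, say at distance $j\leq k$, and give $v$ the narrow list $p(u)+[jk,jk+j]$. Each $v\in X$ receives the list $\{p(v)\}$. A shortest path from $u$ to $v$ lies in $G[N^k[X]]$. So by Observation~\ref{o-basic}(i), a colouring of $G[N^k[X]]$ extends $p$ if and only if it respects these lists. \qed
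\end{proof}

\noindent
Vertices with a large neighbourhood are handled by the usual greedy algorithm for domination, as in~\cite{MS16}.

\begin{lemma}\label{l-dom}
Given an integer $\Delta\geq 1$, we can find in polynomial time a set $D\subseteq V$ with $|D|\leq\lceil (n/\Delta)\ln n\rceil$ such that $N^k[D]$ contains every vertex $v$ with $|N^k[v]|>\Delta$.
\end{lemma}

\begin{proof}
Start with $D=\emptyset$. Let $A$ consist of the vertices $v\notin N^k[D]$ with $|N^k[v]|>\Delta$. If $A\neq\emptyset$, then by double counting some vertex $w$ satisfies $|N^k[w]\cap A|>\Delta|A|/n$. Add $w$ to $D$ and repeat. After $j\geq 1$ rounds, $|A|<ne^{-j\Delta/n}$, which gives the bound. \qed
\end{proof}

\noindent
The third lemma is an algorithmic version of a covering theorem of Gao, Ma, Rong and Tran~\cite{GMRT23}. Their theorem sharpens a lemma of Huang and Ye~\cite{HY09}, and their proof extends an argument of Alon, Hanneke, Holzman and Moran~\cite{AHHM21}. We follow that proof and add the analysis of the running time.

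\begin{lemma}\label{l-branch}
Let $T$ be a wide triple. Suppose we are given a set $U\subseteq V$ and an integer $K\geq 1$ such that every $T$-shattered subset of $U$ has size at most $K$. In $2^{O(K\log^2n)}$ time we can list a family ${\cal F}$ of maps from $U$ to $T$ with the following property: for every colouring $c$ of $G$, there is an $f\in{\cal F}$ with $f(u)\neq c(u)$ for all $u\in U$.
\end{lemma}

\begin{proof}
Let $U=\{u_1,\ldots,u_m\}$. A {\it state} is a pair $(i,p)$, where $0\leq i\leq m$ and $p$ maps a subset of $\{u_1,\ldots,u_i\}$ to $T$. Let ${\cal S}(i,p)$ consist of all sets $S\subseteq\{u_{i+1},\ldots,u_m\}$ such that $p\cup g$ is feasible for every $g:S\to T$. By Observation~\ref{o-restrict}, each such $S$ is $T$-shattered. Hence, $|{\cal S}(i,p)|\leq(n+1)^K$, and by Lemma~\ref{l-2sat} we can compute ${\cal S}(i,p)$ in $3^K(n+1)^Kn^{O(1)}$ time.

For $i<m$ and $\alpha\in T$, let $p_\alpha$ be the extension of $p$ that maps $u_{i+1}$ to $\alpha$. Let ${\cal A}$ be the union and ${\cal B}$ the intersection of the three families ${\cal S}(i+1,p_\alpha)$. If $S\in{\cal A}$, then $S\in{\cal S}(i,p)$ by Observation~\ref{o-restrict}. If $S\in{\cal B}$, then $S\cup\{u_{i+1}\}\in{\cal S}(i,p)$ by definition. No member of ${\cal A}$ contains $u_{i+1}$, so $|{\cal A}|+|{\cal B}|\leq|{\cal S}(i,p)|$. Therefore,
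\begin{equation}\label{e-drop}
\sum_{\alpha\in T}|{\cal S}(i+1,p_\alpha)|\;\leq\; 2|{\cal A}|+|{\cal B}|\;\leq\; 2|{\cal S}(i,p)|.
\end{equation}

The algorithm starts in state $(0,\emptyset)$ and builds a map $f$ along each branch. In state $(i,p)$, it discards the branch if ${\cal S}(i,p)=\emptyset$. Otherwise, if $i=m$, it outputs $f$. If $i<m$, it finds a colour $\alpha\in T$ that minimizes $|{\cal S}(i+1,p_\alpha)|$ and explores both of the following options.
\begin{itemize}
\item[{\bf B1.}] Set $f(u_{i+1})=\alpha$ and move to state $(i+1,p)$.
\item[{\bf B2.}] Set $f(u_{i+1})$ to one fixed colour of $T\setminus\{\alpha\}$ and move to state $(i+1,p_\alpha)$.
\end{itemize}

Let $c$ be a colouring of $G$. Follow the branch that takes B2 exactly when $c(u_{i+1})=\alpha$. On this branch $p$ is always a restriction of $c$ and thus feasible. So the empty set belongs to ${\cal S}(i,p)$, and the branch is never discarded. Its output differs from $c$ on every vertex of~$U$.

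It remains to bound the running time. Option B1 does not increase $|{\cal S}(i,p)|$, as ${\cal S}(i+1,p)\subseteq{\cal S}(i,p)$. By~(\ref{e-drop}), option B2 multiplies it by at most $2/3$. Hence, a state that is not discarded is reached by at most $h=\lfloor K\log_{3/2}(n+1)\rfloor$ uses of B2. Such a state is determined by $i$ and the set of steps at which B2 was used. So there are at most $(n+1)^{h+1}=2^{O(K\log^2n)}$ of these states. Each has at most two children, and each state is processed in $2^{O(K\log n)}$ time. \qed
\end{proof}

\section{The Proof of Theorem~\ref{t-main}}\label{s-main}

To use Lemma~\ref{l-branch} we must show that shattered sets are small. The first step holds for every $k$, and it is the only place where we use the diameter. It shows that the middle edges of the shortest paths between the vertices of a large shattered set form a graph of large degree. To distinguish this graph from $G$, we call its vertices {\it nodes}.

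\begin{lemma}\label{l-link}
Let $G$ have diameter at most $2k+1$, let $T$ be a wide triple, and let $q,\Delta\geq 1$ be integers. Let $S$ be a $T$-shattered set with $|S|>(2q+1)\Delta$ and $|N^k[u]|\leq\Delta$ for all $u\in S$. Then there is a non-empty graph $F$ with a labelling $\ell:V(F)\to S$ such that:
\begin{itemize}
\item[(i)] $F$ has at most $n^2$ nodes and minimum degree at least $q+1$;
\item[(ii)] the neighbours of each node have pairwise distinct labels; and
\item[(iii)] for every $g:S\to T$, there is a colouring $\varphi$ of $F$ with $g(\ell(x))-\varphi(x)\in[1,k+1]$ for every node $x$.
\end{itemize}
\end{lemma}

\begin{proof}
A shortest path between two vertices of $S$ has length at most $2k+1$, so it lies in $G[N^k[S]]$. A constant map from $S$ to $T$ is feasible. Hence, by Observation~\ref{o-basic}(i), the length of such a path is even or equal to $2k+1$.

No vertex $a$ is at the same distance $j\leq k$ from three vertices of $S$. Otherwise, take a map from $S$ to $T$ that gives these three vertices different colours, and extend it to a colouring $c$ of $G[N^k[S]]$. By Observation~\ref{o-basic}(i), we obtain $T\subseteq c(a)+[jk,jk+j]$, whereas $T$ is wide.

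Fix $u\in S$. If $v\in S\setminus\{u\}$ is at even distance from $u$, then the middle vertex of a shortest path from $u$ to $v$ belongs to $N^k[u]\setminus\{u\}$ and is equally far from $u$ and $v$. By the previous paragraph, different vertices $v$ have different middle vertices. So there are at most $\Delta-1$ such $v$, and at least $|S|-\Delta$ vertices of $S$ are at distance exactly $2k+1$ from~$u$.

We define a graph $F_0$. Its nodes are the pairs $(u,a)$, where $u\in S$ and $a$ is at distance exactly $k$ from $u$. We set $\ell(u,a)=u$. For every unordered pair $\{u,v\}\subseteq S$ at distance $2k+1$, we choose one shortest path between $u$ and $v$. Let $ab$ be its middle edge, with $a$ closer to $u$. We join $(u,a)$ and $(v,b)$ by an edge.

The graph $F_0$ has at most $|S|\Delta$ nodes and at least $|S|(|S|-\Delta)/2>q|S|\Delta$ edges. Hence, repeatedly deleting a node of degree at most $q$ cannot remove all edges. Let $F$ be the graph that remains. Then (i) holds. Every pair of labels occurs on at most one edge, so (ii) holds.

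For (iii), extend $g$ to a colouring $c$ of $G[N^k[S]]$ and set $\varphi(u,a)=c(a)-(k^2+k+1)$. If $(u,a)$ and $(v,b)$ are adjacent in $F$, then $ab\in E$. So $\varphi$ is a colouring of $F$. By Observation~\ref{o-basic}(i), we have $c(a)-g(u)\in[k^2,k^2+k]$, that is, $g(u)-\varphi(u,a)\in[1,k+1]$. \qed
\end{proof}

\noindent
For $k=1$, statement~(iii) says that $F$ stays $3$-colourable however we forbid one colour for each label. If all labels were distinct, we could refute this by the classical way of assigning lists of size~$2$ along cycles~\cite{ERT79}. The difficulty is that nodes with the same label must receive the same list. We overcome it by splitting the labels into random layers, as in colour-coding~\cite{AYZ95}, and by using an obstruction that needs different lists within only one layer.

\begin{lemma}\label{l-three}
Let $k=1$, and let $G$ have diameter at most~$3$. Let $\Delta\geq 1$ be an integer and $t=\lfloor 2\log n\rfloor+1$. If $S$ is a $\Z_3$-shattered set with $|N[u]|\leq\Delta$ for all $u\in S$, then $|S|\leq(14t+1)\Delta$.
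\end{lemma}

\begin{proof}
Suppose not. Let $F$ and $\ell$ be given by Lemma~\ref{l-link} for $q=7t$. Note that $2^t>n^2\geq|V(F)|$. For $Y\subseteq S$ and $g:Y\to\Z_3$, a $3$-colouring $\varphi$ of $F$ {\it avoids} $g$ if $\varphi(x)\neq g(\ell(x))$ for every node $x$ with $\ell(x)\in Y$. By Lemma~\ref{l-link}(iii), every map from $S$ to $\Z_3$ is avoided by some $3$-colouring of $F$. Fix a node~$x_0$.

\medskip
\noindent
{\it Claim. Let $\alpha\in\Z_3$, and let $Z\subseteq S$ with $|Z|\leq 4t$. There is a set $Y\subseteq S\setminus Z$ with $|Y|\leq 2t$ and a map $g:Y\to\Z_3$ such that no $3$-colouring of $F$ that avoids $g$ gives $x_0$ colour~$\alpha$.}

\medskip
\noindent
Let ${\cal W}$ be the set of walks $x_0x_1\cdots x_t$ in $F$ for which $\ell(x_1),\ldots,\ell(x_t)$ are pairwise distinct and do not belong to $Z$. When we build such a walk from $x_0$, fewer than $5t$ labels are excluded in each step. By Lemma~\ref{l-link}(i) and~(ii), at least $2t$ choices remain. Hence, $|{\cal W}|\geq(2t)^t$.

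Choose $\lambda:S\to\{1,\ldots,t\}$ uniformly at random. A walk in ${\cal W}$ is {\it layered} if $\lambda(\ell(x_j))=j$ for $j=1,\ldots,t$. As these $t$ labels are distinct, each walk in ${\cal W}$ is layered with probability $t^{-t}$. So we can fix $\lambda$ such that at least $2^t>|V(F)|$ walks are layered. Two of them have the same last node, say $x_0x_1\cdots x_t$ and $x'_0x'_1\cdots x'_t$, where $x_0'=x_0$ and $x'_t=x_t$.

Let $i$ be the smallest index with $x_i\neq x_i'$, so $1\leq i<t$. For $j=1,\ldots,t$, let $Y_j=\{\ell(x_j),\ell(x_j')\}$. These sets are pairwise disjoint, as $\lambda$ has value $j$ on $Y_j$. Moreover, $|Y_i|=2$, since $x_i$ and $x_i'$ are distinct neighbours of $x_{i-1}$. Let $Y=Y_1\cup\cdots\cup Y_t$.

Write $\Z_3=\{\alpha,\beta,\gamma\}$. Let $\delta=\alpha$ if $i$ is odd and $\delta=\beta$ if $i$ is even. We define $g$ as follows (see Fig.~\ref{f-walks}):
\begin{itemize}
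\item for $j<i$, the label in $Y_j$ is mapped to $\gamma$;
\item the two labels in $Y_i$ are mapped to the two colours of $\Z_3\setminus\{\delta\}$, one each;
\item for $j>i$, every label in $Y_j$ is mapped to $\delta$.
\end{itemize}

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[xscale=1.7,yscale=0.55,
nd/.style={circle,draw,inner sep=0pt,minimum size=4.5mm,font=\small}]
\node[nd,label=left:{$x_0$}] (a0) at (0,0){$0$};
\node[nd,label=above:{$\{0,1\}$}] (a1) at (1,0){$1$};
\node[nd,label=above:{$\{1,2\}$}] (a2) at (2,1){$2$};
\node[nd,label=below:{$\{0,1\}$}] (b2) at (2,-1){$0$};
\node[nd,label=above:{$\{0,2\}$}] (a3) at (3,1){$0$};
\node[nd,label=below:{$\{0,2\}$}] (b3) at (3,-1){$2$};
\node[nd,label=above:{$\{0,2\}$}] (a4) at (4,1){$2$};
\node[nd,label=below:{$\{0,2\}$}] (b4) at (4,-1){$0$};
\node[nd,label=above:{$\{0,2\}$},label=right:{$x_5$}] (a5) at (5,0){?};
\draw (a0)--(a1)--(a2)--(a3)--(a4)--(a5);
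\draw (a1)--(b2)--(b3)--(b4)--(a5);
\end{tikzpicture}
\caption{Two layered walks for $t=5$, $i=2$, $\alpha=0$ and $\delta=1$. The set next to a node contains the colours not forbidden by $g$. The number inside a node is the colour that is forced once $x_0$ has colour~$0$. No colour is left for $x_5$.}\label{f-walks}
\end{center}
\end{figure}

Suppose that a $3$-colouring $\varphi$ avoids $g$ and that $\varphi(x_0)=\alpha$. Then $x_0,\ldots,x_{i-1}$ are coloured $\alpha$ and $\beta$ alternately, so $\varphi(x_{i-1})=\delta$. The colour of $x_i$ differs from $\delta$ and from $g(\ell(x_i))$, so it equals $g(\ell(x_i'))$. Likewise, $\varphi(x_i')=g(\ell(x_i))$. Hence,
\[\{\varphi(x_j),\varphi(x_j')\}=\Z_3\setminus\{\delta\}\]
holds for $j=i$. Assume that it holds for some $j$ with $i\leq j<t$. Neither $x_{j+1}$ nor $x_{j+1}'$ has colour $\delta$, so $\varphi(x_{j+1})=\varphi(x_j')$ and $\varphi(x_{j+1}')=\varphi(x_j)$. Thus it holds for $j+1$ as well. For $j=t$ this contradicts $x_t=x_t'$, and the claim follows. \dia

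\medskip
\noindent
We apply the claim for $\alpha=0,1,2$ in turn. Each time, $Z$ is the union of the sets $Y$ found before, so $|Z|\leq 4t$. The three maps that we obtain have disjoint domains and thus a common extension $g:S\to\Z_3$. A $3$-colouring of $F$ that avoids $g$ has no colour available for $x_0$. This contradicts Lemma~\ref{l-link}(iii). \qed
\end{proof}

\noindent
The graph $F$ and the random map $\lambda$ occur only in the analysis. The algorithm needs nothing but the bound on $|S|$.

\medskip
\noindent
{\bf Theorem~\ref{t-main} (restated).}
{\it {\sc List $3$-Colouring} can be solved in $2^{O(\sqrt n\log^2 n)}$ time for graphs of diameter at most~$3$.}

\begin{proof}
Let $(G,L)$ be an instance, where $G$ has diameter at most~$3$. Set $k=1$ and
\[\Delta=\lceil\sqrt n/\log n\rceil,\qquad U=\{u\in V \mid |N[u]|\leq\Delta\}.\]
By Lemma~\ref{l-dom}, we find a set $D$ of size $O(\sqrt n\log^2n)$ with $V\setminus U\subseteq N[D]$. By Lemma~\ref{l-three}, every $\Z_3$-shattered subset of $U$ has size at most $K=(14\lfloor 2\log n\rfloor+15)\Delta=O(\sqrt n)$. So Lemma~\ref{l-branch} gives us, in $2^{O(\sqrt n\log^2n)}$ time, a family ${\cal F}$ of maps from $U$ to $\Z_3$.

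We branch over all pairs $(p,f)$ with $p:D\to\Z_3$ and $f\in{\cal F}$. For each pair we define lists $L'$ as follows:
\begin{itemize}
\item if $v\in U$, then $L'(v)=L(v)\setminus\{f(v)\}$;
\item if $v\in D\setminus U$, then $L'(v)=L(v)\cap\{p(v)\}$;
\item otherwise, we choose a neighbour $w\in D$ of $v$ and let $L'(v)=L(v)\setminus\{p(w)\}$.
\end{itemize}
All these lists have size at most~$2$, so we can solve $(G,L')$ in polynomial time by Lemma~\ref{l-2sat}. We return {\tt yes} if and only if some branch is a yes-instance.

A $3$-colouring that respects $L'$ also respects $L$. Conversely, let $c$ be a $3$-colouring that respects $L$. Let $p$ be the restriction of $c$ to $D$, and let $f\in{\cal F}$ differ from $c$ on every vertex of $U$. Then $c$ respects the lists of the branch $(p,f)$. Hence, the answer is correct. The number of branches is $3^{|D|}|{\cal F}|=2^{O(\sqrt n\log^2n)}$. \qed
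\end{proof}

\section{Extending Theorem~\ref{t-main}}\label{s-extension}

For longer odd cycles, the graph $F$ of Lemma~\ref{l-link} contains an obstruction of constant size. This gives a bound on shattered sets without the logarithmic factor.

\begin{lemma}\label{l-long}
Let $k\geq 2$, and let $G$ have diameter at most $2k+1$. Let $T$ be a wide triple and $\Delta\geq 1$ an integer. If $S$ is a $T$-shattered set with $|N^k[u]|\leq\Delta$ for all $u\in S$, then $|S|\leq 23\Delta$.
\end{lemma}

\begin{proof}
Suppose not. Let $F$ and $\ell$ be given by Lemma~\ref{l-link} for $q=11$. Then at least twelve different labels occur on the neighbours of each node. Fix a node $x$. We greedily choose neighbours $y_1,y_2,y_3$ of $x$, and neighbours $z_{i1},z_{i2},z_{i3}$ of each $y_i$, such that these twelve nodes have pairwise distinct labels. Choose $g:S\to T$ such that all three colours of $T$ appear on the labels of $y_1,y_2,y_3$ and, for each $i$, on the labels of $z_{i1},z_{i2},z_{i3}$. Let $\varphi$ be the colouring from Lemma~\ref{l-link}(iii). Then $\psi=\varphi+1$ is also a colouring of $F$, and
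\begin{equation}\label{e-arc}
g(\ell(w))\in[\psi(w),\psi(w)+k]\quad\mbox{for every node } w.
\end{equation}

Let $T'=\{\alpha\in T\mid \alpha+k\in T\}$. If $T'=T$, then $T$ is closed under adding the generator $k$, so $T=\Z_{2k+1}$. This is impossible, as $2k+1\geq 5$. Hence, $|T'|\leq 2$.

Let $w\in\{x,y_1,y_2,y_3\}$ and $\alpha=\psi(w)$. Every neighbour of $w$ has colour $\alpha+k$ or $\alpha+k+1$ under $\psi$. By~(\ref{e-arc}) and the choice of $g$, it follows that $T\subseteq[\alpha+k,\alpha+2k+1]$. Deleting either end of this interval leaves a narrow set. As $T$ is wide, it contains both ends, which are $\alpha+k$ and $\alpha$. So $\psi(w)\in T'$.

We found that $\psi(y_1)$, $\psi(y_2)$ and $\psi(y_3)$ all belong to $T'\setminus\{\psi(x)\}$, which has at most one element. Hence, they are equal. Now~(\ref{e-arc}) gives $T\subseteq[\psi(y_1),\psi(y_1)+k]$, whereas $T$ is wide. \qed
\end{proof}

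\medskip
\noindent
{\bf Theorem~\ref{t-cycle} (restated).}
{\it For every $k\geq 2$, {\sc List $C_{2k+1}$-Colouring} can be solved in $2^{O(\sqrt n\log^{3/2} n)}$ time for graphs of diameter at most $2k+1$.}

\begin{proof}
Let $(G,L)$ be an instance, where $G$ has diameter at most $2k+1$. Set
\[\Delta=\big\lceil\sqrt{n/\log n}\,\big\rceil,\qquad U=\{u\in V\mid |N^k[u]|\leq\Delta\}.\]
By Lemma~\ref{l-dom}, we find a set $D$ of size $O(\sqrt n\log^{3/2}n)$ with $V\setminus U\subseteq N^k[D]$. For every wide triple $T$, Lemma~\ref{l-long} allows us to apply Lemma~\ref{l-branch} with $K=23\Delta$. This yields a family ${\cal F}_T$ in $2^{O(\sqrt n\log^{3/2}n)}$ time.

We branch over all choices of a map $p:D\to\Z_{2k+1}$ and of one map $f_T\in{\cal F}_T$ for every wide triple $T$. The number of wide triples depends only on $k$, so there are $2^{O(\sqrt n\log^{3/2}n)}$ branches. In each branch we define lists $L'$ as follows.
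\begin{itemize}
\item If $v\in U$, then we obtain $L'(v)$ from $L(v)$ by deleting $f_T(v)$ for every wide triple $T$. As $f_T(v)\in T$, the set $L'(v)$ contains no wide triple. So it is narrow by Observation~\ref{o-basic}(ii).
\item If $v\notin U$, then we choose $w\in D$ at some distance $j\leq k$ from $v$ and let $L'(v)=L(v)\cap(p(w)+[jk,jk+j])$. This set is narrow as well.
\end{itemize}
We solve $(G,L')$ by Lemma~\ref{l-2sat} and return {\tt yes} if and only if some branch is a yes-instance.

A colouring that respects $L'$ also respects $L$. Conversely, let $c$ be a colouring that respects $L$. Consider the branch in which $p$ is the restriction of $c$ to $D$ and each $f_T$ differs from $c$ on every vertex of $U$. By Observation~\ref{o-basic}(i), $c$ respects the lists of this branch. \qed
\end{proof}

\noindent
Corollary~\ref{c-dicho} now follows. For $d\leq 2k+1$ we use Theorem~\ref{t-main} or Theorem~\ref{t-cycle}, both of which allow lists. For $d\geq 2k+2$ we use Theorem~\ref{t-pi} if $k\geq 2$, and the lower bound for diameter~$4$ from Section~\ref{s-intro} if $k=1$. Both lower bounds hold without lists.

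\section{The Proof of Theorem~\ref{t-mc}}\label{s-mc}

We use the terminology of~\cite{LPR22}. An assignment of the colours red and blue to the vertices of $G$ is a {\it valid red-blue colouring} if both colours occur and every vertex has at most one neighbour of the other colour. We call this neighbour, if it exists, its {\it partner}. A connected graph is a yes-instance of {\sc Matching Cut} exactly when it has a valid red-blue colouring.

Fix a valid red-blue colouring, and let $M$ be the matching formed by the edges whose ends have different colours. For $X\subseteq V$, let $X^+$ consist of $N[X]$ and all vertices with two neighbours of the same colour in $N[X]$. The colours and partners of the vertices of $X$ determine the colours on $N[X]$. They then determine $X^+$ and the colours on $X^+$, as a vertex with two neighbours of one colour has that colour itself.

\begin{lemma}\label{l-mc}
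Let $G$ have diameter at most~$3$. For every valid red-blue colouring of $G$, there is a set $X$ of at most $12\sqrt n+30$ vertices, on which both colours occur, such that every connected component of $G-X^+$ is monochromatic.
\end{lemma}

\begin{proof}
Let $X_0=\emptyset$. For $j=1,2,\ldots$, we look for an edge $r_jb_j\in M$ with no end in $X_{j-1}^+$, where $r_j$ is red and $b_j$ is blue. If there is one, we obtain $X_j$ from $X_{j-1}$ by adding $r_j$, $b_j$ and all their neighbours in $N[X_{j-1}]$. Each of $r_j$ and $b_j$ has at most one neighbour of each colour in $N[X_{j-1}]$, so we add at most six vertices. The process stops after $s\geq 1$ steps. For $X=X_s$, the graph $G-X^+$ has no edge of $M$, so its components are monochromatic. It remains to show that $s\leq 2\sqrt n+5$.

No vertex $a$ is adjacent to three vertices $r_h,r_i,r_j$ with $h<i<j$. Otherwise $a\in N[X_{i-1}]$, so $a\in X_i$ and $r_j\in N[X_{j-1}]$, contrary to the choice of $r_j$. By symmetry, no vertex is adjacent to three of $b_1,\ldots,b_s$.

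For each pair $i<j$, choose a shortest path $P$ from $r_i$ to $b_j$. It contains an odd number of edges of $M$. As $M$ is a matching and $P$ has at most three edges, this number is~$1$.

First suppose that the first edge of $P$ is in $M$. As $b_j\notin N[b_i]$, we have $P=r_ib_iab_j$ for some blue vertex $a$. Then $a$ is the unique blue neighbour of $b_j$ in $N[X_{j-1}]$, and $a$ is adjacent to at most two of $b_1,\ldots,b_s$. So for each $j$, this case occurs for at most one~$i$. Next suppose that the last edge of $P$ is in $M$. Then $P=r_iar_jb_j$ for some red vertex $a$, and in the same way this occurs for at most one $i$ for each~$j$. In the remaining case, $P=r_iaa'b_j$ with $aa'\in M$, where $a$ is red. Each of the at most $n/2$ edges of $M$ is used in this way by at most four pairs.

Hence, $\binom{s}{2}\leq 2s+2n$. This means that $s(s-5)\leq 4n$, and so $s\leq 2\sqrt n+5$. \qed
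\end{proof}

\medskip
\noindent
{\bf Theorem~\ref{t-mc} (restated).}
{\it For graphs of diameter at most~$3$, {\sc Matching Cut} can be solved in $2^{O(\sqrt n\log n)}$ time but, under ETH, not in $2^{o(\sqrt n)}$ time.}

\begin{proof}
We branch over all $2^{O(\sqrt n\log n)}$ choices of a set $X$ of at most $12\sqrt n+30$ vertices, together with a colour and at most one partner for each of them. In each branch we compute $X^+$ and its colours. We discard the branch if some vertex receives both colours or if only one colour occurs. By Lemma~\ref{l-mc}, it suffices to look for a valid extension in which every component of $G-X^+$ is monochromatic.

As in~\cite{LL19,LPR22}, we take one Boolean variable for the colour of each component. The extension is valid if and only if for every vertex $v$ and every two distinct neighbours $w,w'$ of $v$, at least one of $w,w'$ has the colour of $v$. This condition involves at most two variables if $v\in X^+$, and only the variable of the component of $v$ otherwise. So each branch is an instance of {\sc $2$-Satisfiability}.

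For the lower bound we use, in essence, the reduction of Le and Le~\cite{LL19}. Kratsch and Le~\cite{KL16} proved that, under ETH, {\sc Matching Cut} has no $2^{o(N)}$-time algorithm for graphs on $N$ vertices. Let $G$ be a connected graph on $N\geq 3$ vertices. For every two distinct vertices $v$ and $w$, add two new vertices $v_w$ and $w_v$ and the edge $v_ww_v$. Then turn each set $Q_v=\{v\}\cup\{v_w\mid w\neq v\}$ into a clique. The resulting graph $G'$ has $N^2$ vertices. It has diameter at most~$3$, as every two of the cliques are joined by an edge.

In a valid red-blue colouring of $G'$, each $Q_v$ is monochromatic, since $|Q_v|\geq 3$. So the restriction to $G$ is valid. Conversely, a valid red-blue colouring of $G$ extends to $G'$ by giving all of $Q_v$ the colour of $v$, as each $v_w$ has only one neighbour outside $Q_v$. Hence, a $2^{o(\sqrt n)}$-time algorithm for diameter~$3$ would decide $G$ in $2^{o(N)}$ time. \qed
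\end{proof}

\section{Conclusions}\label{s-con}

Under ETH, the optimal exponent for graphs of diameter~$3$ is $1/2$ for each of {\sc $3$-Colouring}, {\sc List $3$-Colouring} and {\sc Matching Cut}. Under the same hypothesis, {\sc $C_{2k+1}$-Colouring} is solvable in subexponential time precisely up to diameter $2k+1$.

Our upper bounds for diameter~$3$ still differ from the lower bounds by logarithmic factors in the exponent. We do not know if the factor $t$ in Lemma~\ref{l-three} is needed. Removing it would improve Theorem~\ref{t-main} to $2^{O(\sqrt n\log^{3/2}n)}$ time. The other logarithmic factors come from Lemmas~\ref{l-dom} and~\ref{l-branch}, which do not use the diameter.

\begin{open}
Can {\sc $3$-Colouring} and {\sc Matching Cut} be solved in $2^{O(\sqrt n)}$ time for graphs of diameter at most~$3$?
\end{open}

\noindent
For $k\geq 2$ we have no lower bound to set against Theorem~\ref{t-cycle}. The small obstruction in Lemma~\ref{l-long} leaves room for the possibility that longer odd cycles are easier than the triangle.

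\begin{open}
For $k\geq 2$, is {\sc $C_{2k+1}$-Colouring} \NP-complete for graphs of diameter at most $2k+1$, and if so, what is the optimal exponent?
\end{open}

\end{document}
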